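\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage,cite,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{squareRepeat}{Theorem~\ref{th:square}}
\newtheorem*{cliqueRepeat}{Theorem~\ref{th:clique}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ques}[equation]{Question}

\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for Common Pairs of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A pair $(H_1,H_2)$ of graphs is \emph{$(p,1-p)$-common} if colouring the edges of a large complete graph red with probability $p$, and blue otherwise, asymptotically minimizes a suitably weighted count of red copies of $H_1$ and blue copies of $H_2$. Behague, Morrison and Noel used a computer-assisted flag algebra calculation to show that $(C_4,C_5)$ has this property for $p=1/2$ and $p=1/3$. We give a one-page proof by hand which also identifies every valid $p$, solving a problem of theirs. We also give a short self-contained proof of their theorem that no graph in a common pair contains $K_4$.
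\end{abstract}

\section{Introduction}

By Ramsey's Theorem, a monochromatic copy of any fixed graph $H$ is unavoidable in a red/blue colouring of the edges of a sufficiently large complete graph. The \emph{Ramsey multiplicity problem} asks how few such copies there can be, and $H$ is called \emph{common} if a uniformly random colouring is asymptotically optimal. Triangles are common by a result of Goodman~\cite{Goodman59}, and Sidorenko~\cite{Sidorenko89} extended this to all cycles. Behague, Morrison and Noel~\cite{BMN} introduced a version of this notion in which each colour has its own graph and its own density. The purpose of this paper is to simplify the proofs of their main results.

We begin with the definitions. A \emph{kernel} is a bounded symmetric measurable function $U:[0,1]^2\to\mathbb{R}$, and a \emph{graphon} is a kernel with values in $[0,1]$. For a graph $H$, write $e(H)$ for its number of edges and set
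\[t(H,U):=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}U(x_u,x_v)\prod_{v\in V(H)}dx_v.\]

\begin{defn}[\cite{BMN}]
Let $H_1$ and $H_2$ be graphs with at least one edge each, and let $p_1,p_2\in(0,1)$ sum to one. The pair $(H_1,H_2)$ is \emph{$(p_1,p_2)$-common} if all graphons $W_1,W_2$ with $W_1+W_2=1$ satisfy
\begin{equation}\label{eq:common}
\frac{t(H_1,W_1)}{e(H_1)p_1^{e(H_1)-1}}+\frac{t(H_2,W_2)}{e(H_2)p_2^{e(H_2)-1}}\geq\frac{p_1}{e(H_1)}+\frac{p_2}{e(H_2)}.
\end{equation}
Let $\pi(H_1,H_2)$ be the set of $p\in(0,1)$ for which $(H_1,H_2)$ is $(p,1-p)$-common.
\end{defn}

The most laborious theorem of~\cite{BMN} states that $\pi(C_4,C_5)$ contains $1/2$ and $1/3$. Its proof, which is the only one that we know of, uses Razborov's flag algebras~\cite{Razborov07}. For each value of $p$, one verifies that four $8\times8$ matrices found by a computer are positive semidefinite, and then checks an inequality for each of the 34 graphs on five vertices. The authors also showed that $\pi(C_4,C_5)$ contains no $p>0.518$, and posed the problem of determining this set. Our first theorem contains both results and solves the problem.

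\begin{thm}\label{th:square}
Let $p\in(0,1)$. Then $(C_4,C_5)$ is $(p,1-p)$-common if and only if $8p^4+32p^3\leq5$. In particular, it is $(1/2,1/2)$-common and $(1/3,2/3)$-common.
\end{thm}

Thus $\pi(C_4,C_5)=(0,p^*]$, where $p^*=0.5172\ldots$. The ``only if'' direction uses the construction from~\cite{BMN}. The ``if'' direction rests on the following observation: negative eigenvalues of the blue graphon reduce the number of blue pentagons, but they also force extra red squares. The closest earlier arguments are those of Kim and Lee~\cite{KimLee24} and Im, Kim and Yang~\cite{ImKimYang26}, who use eigenvalues to bound $t(C_k,W)+t(C_k,1-W)$ in terms of the edge density. We borrow from~\cite{KimLee24} the device of viewing path densities as moments of a random eigenvalue. What allows us to compare cycles of different lengths is to use the largest eigenvalue in place of the edge density.

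We turn to the main negative result of~\cite{BMN}. Thomason~\cite{Thomason89} proved that $K_4$ is not common, and Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JST96} proved the same for every graph containing $K_4$. The off-diagonal form is as follows.

\begin{thm}[Behague, Morrison and Noel~\cite{BMN}]\label{th:clique}
If $(H_1,H_2)$ is $(p_1,p_2)$-common, then neither $H_1$ nor $H_2$ contains $K_4$.
\end{thm}

The proof in~\cite{BMN} takes tensor powers of a $4\times4$ sign matrix, shrinks them onto a small set of vertices, and imports the crucial estimates from a Fourier-analytic lemma of~\cite{JST96}. In the diagonal case, Cs\'oka, Hubai and Lov\'asz~\cite{CHL23} avoid Fourier analysis by combining these two operations with a construction based on hypergraphs of large girth. We keep the matrix and the tensor powers, which come from~\cite{JST96,Thomason97}. We obtain the estimates from the Cauchy--Schwarz Inequality, in a form which makes the shrinking step unnecessary.

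Theorem~\ref{th:square} is proved in Section~\ref{sec:square} and Theorem~\ref{th:clique} in Section~\ref{sec:clique}; the two sections are independent. The latter also contains a brief proof of the odd girth condition from~\cite{BMN}. In Section~\ref{sec:longer}, we extend Theorem~\ref{th:square} to longer cycles, and we end with a question in Section~\ref{sec:concl}.

\section{Red Squares and Blue Pentagons}
\label{sec:square}

We recall some standard facts; see~\cite[Section~7.5]{Lovasz12}. A graphon $W$ defines a compact self-adjoint operator $(Tf)(x)=\int_0^1W(x,y)f(y)\,dy$ on $L^2[0,1]$. Let $f_1,f_2,\dots$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_1,\lambda_2,\dots$, where $\rho:=\lambda_1$ is the largest. Since $W\geq0$, we have $|\langle f,Tf\rangle|\leq\langle|f|,T|f|\rangle$ for all $f$, and so $|\lambda_i|\leq\rho$ for all $i$. Also, $t(C_k,W)=\sum_i\lambda_i^k$ for all $k\geq3$.

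\begin{lem}\label{lem:key}
Let $W$ be a graphon and let $s:=\sum_{i\geq2}\lambda_i^4$. Then
\[t(C_4,1-W)\geq(1-\rho)^4+s\qquad\text{and}\qquad t(C_5,W)\geq\rho^5-\rho s.\]
\end{lem}

\begin{proof}
The second bound holds because $\lambda_i^5\geq-\rho\lambda_i^4$. For the first, choose an index $i$ with probability $\langle1,f_i\rangle^2$ (these numbers sum to $\|1\|_2^2=1$) and let $X=\lambda_i$. The density in $W$ of the path with $j$ edges is $m_j:=\langle1,T^j1\rangle=\E[X^j]$. Inclusion--exclusion over the four edges of $C_4$ gives
\[t(C_4,1-W)=1-4m_1+2m_1^2+4m_2-4m_3+(\rho^4+s).\]
Put $\sigma:=1-\rho$. We can rewrite the last equation as
\begin{equation}\label{eq:identity}
t(C_4,1-W)=\sigma^4+s+2(\rho-m_1)^2+4\,\E\left[(\rho-X)(\sigma^2-\sigma X+X^2)\right].
\end{equation}
Indeed, the expectation equals $\rho\sigma^2-\sigma m_1+m_2-m_3$, and $\sigma^4+2\rho^2+4\rho\sigma^2=1+\rho^4$. The last two terms of \eqref{eq:identity} are non-negative, since $X\leq\rho$ and $\sigma^2-\sigma X+X^2\geq0$.
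\end{proof}

This is all that we need for the first theorem, which we now recall.

\begin{squareRepeat}
Let $p\in(0,1)$. Then $(C_4,C_5)$ is $(p,1-p)$-common if and only if $8p^4+32p^3\leq5$. In particular, it is $(1/2,1/2)$-common and $(1/3,2/3)$-common.
\end{squareRepeat}

\begin{proof}
Set $q:=1-p$ and
\[\alpha:=\frac1{4p^3},\qquad\beta:=\frac1{5q^4},\qquad\gamma:=\frac p4+\frac q5,\qquad\Phi(W):=\alpha\,t(C_4,1-W)+\beta\,t(C_5,W).\]
The pair is $(p,q)$-common exactly when $\Phi(W)\geq\gamma$ for every graphon $W$. The condition $8p^4+32p^3\leq5$ is equivalent to $\alpha/8\geq\gamma$. It is necessary, because the balanced complete bipartite graphon has $t(C_5,W)=0$ and $t(C_4,1-W)=1/8$.

Now assume that $\alpha/8\geq\gamma$, and let $W$ be any graphon. By convexity,
\begin{equation}\label{eq:bipartite}
\alpha\left((1-\rho)^4+\rho^4\right)\geq\alpha/8\geq\gamma.
\end{equation}
Bounding $\alpha x^4$ by its tangent at $p$, and $\beta x^5$ (for $x\geq0$) by its tangent at $q$, we also get
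\begin{equation}\label{eq:random}
\alpha(1-\rho)^4+\beta\rho^5\geq\left(\frac p4+(1-\rho)-p\right)+\left(\frac q5+\rho-q\right)=\gamma.
\end{equation}
If $s\geq\rho^4$, then Lemma~\ref{lem:key} and \eqref{eq:bipartite} give $\Phi(W)\geq\alpha\,t(C_4,1-W)\geq\gamma$. Otherwise, $s=\theta\rho^4$ for some $\theta\in[0,1)$, and Lemma~\ref{lem:key}, \eqref{eq:bipartite} and \eqref{eq:random} give
\[\Phi(W)\geq\theta\,\alpha\left((1-\rho)^4+\rho^4\right)+(1-\theta)\left(\alpha(1-\rho)^4+\beta\rho^5\right)\geq\gamma.\]
Finally, $8p^4+32p^3\leq9/2$ whenever $p\leq1/2$.
\end{proof}

\section{Orthogonal Rows and Cliques of Order Four}
\label{sec:clique}

We regard a symmetric $n\times n$ matrix $M$ as a kernel by dividing $[0,1]$ into $n$ equal intervals. Then $t(F,M)=\E\prod_{uv\in E(F)}M(x_u,x_v)$, where the $x_v$ are independent and uniform in $\{1,\dots,n\}$. By independence of the coordinates, the $m$th Kronecker power of $M$ satisfies $t(F,M^{\otimes m})=t(F,M)^m$.

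Let $A$ be the $4\times4$ matrix with $1$ on the diagonal and $-1$ elsewhere. Its rows are orthogonal; that is, for uniformly random $z$,
\begin{equation}\label{eq:orth}
\E_z\left[A(x,z)A(y,z)\right]=\mathbf{1}_{x=y}.
\end{equation}
The next lemma takes the place of~\cite[Lemma~10]{JST96}.

\begin{lem}\label{lem:A}
Let $F$ be a non-empty graph without isolated vertices. Then $|t(F,A)|\leq1/2$, and $|t(F,A)|\leq1/4$ if $F$ is not complete. Moreover, $t(K_3,A)=1/4$ and $t(K_4,A)=-1/2$.
\end{lem}

\begin{proof}
For $v\in V(F)$, let $g_v:=\E_{x_v}\prod_{w\in N(v)}A(x_v,x_w)$, which is a function of the variables indexed by the neighbourhood $N(v)$. Since $N(v)\neq\emptyset$, expanding the square and using \eqref{eq:orth} gives
\[\E[g_v^2]=\E_{x,y}\left[\left(\E_z[A(x,z)A(y,z)]\right)^{|N(v)|}\right]=\mathbb{P}(x=y)=1/4.\]
In $t(F,A)$, average over $x_v$ first and bound the remaining factors by $1$ in absolute value. By the Cauchy--Schwarz Inequality, $|t(F,A)|\leq\E|g_v|\leq1/2$. If $u$ and $v$ are distinct and non-adjacent, then we can average over both $x_u$ and $x_v$ first, and so $|t(F,A)|\leq\E|g_ug_v|\leq1/4$.

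By \eqref{eq:orth}, $t(K_3,A)=\E[A(x,y)\mathbf{1}_{x=y}]=1/4$. For $K_4$, fix the values $x,y,z$ at three vertices and consider
\[A(x,y)A(y,z)A(z,x)\cdot\E_w\left[A(x,w)A(y,w)A(z,w)\right].\]
This equals $(-1)\cdot\frac12$ if $x,y,z$ are distinct, and $1\cdot(-\frac12)$ if two of them coincide. Hence $t(K_4,A)=-1/2$.
\end{proof}

We next carry out the usual expansion around a constant graphon, as in~\cite{BMN,JST96}. For a kernel $U$ with $|U|\leq\min\{p_1,p_2\}$, let $\Delta(U)$ be the left side of \eqref{eq:common} minus the right side, evaluated at the graphons $W_1=p_1+U$ and $W_2=p_2-U$. Multiplying out the products gives one term for each set of edges of $H_1$ or $H_2$. The empty sets cancel the right side of \eqref{eq:common}. The single edges contribute $t(K_2,U)$ for $H_1$ and $-t(K_2,U)$ for $H_2$. Therefore,
\begin{equation}\label{eq:expand}
\Delta(U)=\sum_{F\subseteq H_1}\frac{t(F,U)}{e(H_1)p_1^{e(F)-1}}+\sum_{F\subseteq H_2}\frac{(-1)^{e(F)}\,t(F,U)}{e(H_2)p_2^{e(F)-1}},
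\end{equation}
where $F$ ranges over subgraphs with at least two edges and no isolated vertices. Below, implicit constants depend only on $H_1,H_2,p_1$ and $p_2$.

\begin{cliqueRepeat}
If $(H_1,H_2)$ is $(p_1,p_2)$-common, then neither $H_1$ nor $H_2$ contains $K_4$.
\end{cliqueRepeat}

\begin{proof}
Let $m$ be a large odd integer, let $\varepsilon:=2^{-m/8}$ and let $U:=\varepsilon A^{\otimes m}$. Then $t(F,U)=\varepsilon^{e(F)}t(F,A)^m$ and $2^{-m}=\varepsilon^8$. By Lemma~\ref{lem:A}, the graphs $F$ in \eqref{eq:expand} behave as follows.
\begin{itemize}
\item If $F=K_4$, then $t(F,U)=-\varepsilon^6\,2^{-m}=-\varepsilon^{14}$.
\item If $F$ is a larger complete graph, then $|t(F,U)|\leq\varepsilon^{10}\,2^{-m}=\varepsilon^{18}$.
\item For every other $F$, we have $|t(F,U)|\leq\varepsilon^2\,4^{-m}=\varepsilon^{18}$.
\end{itemize}
Let $n_i$ be the number of copies of $K_4$ in $H_i$. As $e(K_4)$ is even, \eqref{eq:expand} becomes
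\[\Delta(U)=-\left(\frac{n_1}{e(H_1)p_1^5}+\frac{n_2}{e(H_2)p_2^5}\right)\varepsilon^{14}+O(\varepsilon^{18}).\]
Unless $n_1=n_2=0$, this is negative for large $m$, contradicting \eqref{eq:common}.
\end{proof}

The other necessary condition in~\cite{BMN} concerns the girth $g(H)$ and the number $c_k(H)$ of $k$-cycles in $H$. It can also be read off from \eqref{eq:expand}. We use the $2\times2$ matrix from~\cite{BMN}, up to sign, again without shrinking it.

\begin{thm}[Behague, Morrison and Noel~\cite{BMN}]\label{th:girth}
Suppose that $(H_1,H_2)$ is $(p_1,p_2)$-common, that $k=g(H_2)$ is odd and that $g(H_1)\geq k$. Then $g(H_1)=k$ and
\[\frac{c_k(H_1)}{e(H_1)p_1^{k-1}}=\frac{c_k(H_2)}{e(H_2)p_2^{k-1}}.\]
\end{thm}

\begin{proof}
Let $B(x,y):=(-1)^{x+y}$ for $x,y\in\{1,2\}$. Then $t(F,B)$ is $1$ if all degrees of $F$ are even, and $0$ otherwise. A graph $F$ in \eqref{eq:expand} with all degrees even contains a cycle, so it is a $k$-cycle or has more than $k$ edges. Thus $\Delta(\varepsilon B)=D\varepsilon^k+O(|\varepsilon|^{k+1})$, where $D$ is the difference between the two sides of the desired equation. Since $k$ is odd and $\varepsilon$ may have either sign, $D=0$. In particular, $c_k(H_1)>0$.
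\end{proof}

\section{Longer Cycles}
\label{sec:longer}

Replacing the identity \eqref{eq:identity} by eigenvalue interlacing gives a more general result.

\begin{thm}\label{th:longer}
Let $4\leq\ell<k$, where $\ell$ is even and $k$ is odd, and let $p\in(0,1)$. Then $(C_\ell,C_k)$ is $(p,1-p)$-common if and only if
\[p^{\ell-1}\left(p+\frac{\ell}{k}(1-p)\right)\leq2^{1-\ell}.\]
\end{thm}

\begin{proof}
Homomorphism densities of graphons are continuous in the $L^1$-norm. So it suffices to test \eqref{eq:common} with $W_2=W$ and $W_1=1-W$, where $W$ is given by an $n\times n$ matrix. Let $a_1\leq\dots\leq a_n$ be the eigenvalues of the matrix $-W/n$, so that $a_1=-\rho$, and let $b_1\leq\dots\leq b_n$ be those of $(J-W)/n$, where $J$ is the all-ones matrix. Adding a positive semidefinite matrix of rank one interlaces the eigenvalues~\cite[Section~4.3]{HornJohnson13}; that is, $a_1\leq b_1\leq a_2\leq\dots\leq a_n\leq b_n$. Hence the intervals $(a_i,b_i)$ are disjoint subsets of $[-\rho,\infty)$, and their total length is $\operatorname{tr}(J/n)=1$. Since $x^{\ell-1}$ is increasing on $\mathbb{R}$,
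\[t(C_\ell,1-W)-t(C_\ell,W)=\sum_{i=1}^n\int_{a_i}^{b_i}\ell x^{\ell-1}\,dx\geq\int_{-\rho}^{1-\rho}\ell x^{\ell-1}\,dx=(1-\rho)^\ell-\rho^\ell.\]
Writing $s:=\sum_{i\geq2}\lambda_i^\ell$, we obtain the analogue of Lemma~\ref{lem:key}:
\[t(C_\ell,1-W)\geq(1-\rho)^\ell+s\qquad\text{and}\qquad t(C_k,W)\geq\rho^k-\rho^{k-\ell}s.\]
The proof of Theorem~\ref{th:square} now applies with $\ell$, $k$ and $2^{1-\ell}$ in place of $4$, $5$ and $1/8$. It shows that the pair is $(p,1-p)$-common exactly when $\frac{2^{1-\ell}}{\ell p^{\ell-1}}\geq\frac p\ell+\frac{1-p}k$, which is the stated condition.
\end{proof}

\section{Conclusion}
\label{sec:concl}

It is conjectured in~\cite{BMN} that $\pi(H_1,H_2)$ is always an interval. Theorem~\ref{th:longer} confirms this for an even cycle paired with a longer odd cycle, since the left side of its condition is increasing in $p$. For these pairs, the only obstruction to commonality is the colouring in which the blue edges form a balanced complete bipartite graph. One may ask how far this extends.

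\begin{ques}
For which non-bipartite graphs $H$ does the balanced complete bipartite colouring violate \eqref{eq:common} for $(C_4,H)$ at every $p\in(0,1)\setminus\pi(C_4,H)$?
\end{ques}

\end{document}
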